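\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\MDI}{\mathrm{MDI}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}

\title{Efficient spatial blind source separation at arbitrary locations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The joint diagonalisation estimator for spatial blind source separation is known to be asymptotically normal for Gaussian fields with summable covariances, observed at separated locations. Its variance depends on kernels chosen by the user. We construct an estimator that needs no such choice and is asymptotically normal at the rate $n^{1/2}$ at arbitrary locations, for fields that may have long memory and need not be Gaussian. Besides identifiability, the covariance functions only have to satisfy a weak H\"older condition on their spectral densities. For Gaussian fields the estimator is asymptotically at least as precise as joint diagonalisation with any kernels. Under a non-degeneracy condition it attains the exact local minimax bound, which in regular cases is the Cram\'er--Rao bound for known covariance functions. A counterexample shows that the spectral condition cannot be dropped.
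\end{abstract}

\noindent\emph{Keywords:} Adaptive estimation; Cram\'er--Rao bound; Irregular design; Long-range dependence; Multivariate random field.

\section{Introduction}

Several variables measured at locations $s_1,\ldots,s_n\in\mathbb{R}^d$ are much easier to analyse if a linear transformation turns them into independent fields. The spatial blind source separation model of \citet{Nordhausen2015} postulates that such a transformation exists. The observed $p$-variate field is
\begin{equation}\label{eq:model}
X(s)=\Omega Z(s),
\end{equation}
where $\Omega$ is an unknown invertible matrix and the components $Z_1,\ldots,Z_p$ are independent centred fields with unknown stationary covariance functions $K_1,\ldots,K_p$. The aim is to estimate $\Omega^{-1}$, up to the order and scale of its rows.

\citet{Bachoc2020} base their estimator on the local covariance matrices
\[
\widehat M(f)=n^{-1}\sum_{i=1}^n\sum_{j=1}^n f(s_i-s_j)X(s_i)X(s_j)^\T .
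\]
Given kernels $f_1,\ldots,f_k$, and with $f_0(s)=I(s=0)$, they make the matrices $\Gamma\widehat M(f_l)\Gamma^\T$ as diagonal as possible under the whitening constraint
\begin{equation}\label{eq:white}
\Gamma\widehat M(f_0)\Gamma^\T=I_p .
\end{equation}
Their main result, Proposition 7, states that this estimator is asymptotically normal at the rate $n^{1/2}$. It requires Gaussian fields, a minimal distance between the locations, covariances of order $\|s\|^{-d-\alpha}$, and kernels that tell the fields apart. They leave the optimal choice of the local covariance matrices as an open problem.

Later work has extended the method in other directions. \citet{Zhang2022} obtain rates for sub-Gaussian fields and growing $p$, keeping the minimal distance and the decay condition, and \citet{Muehlmann2022} treat non-stationary fields. For time series, \citet{Lietzen2020} derive the limiting distribution of a whitening-based estimator under long-range dependence. \citet{Bi2026} obtain minimax rates for independent observations whose variances change between environments.

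The benchmark for precision comes from signal processing. The Cram\'er--Rao bound for Gaussian sources with general covariance matrices is given by \citet{Yeredor2010}; see also \citet{Miettinen2020}. For time series, the likelihood equations go back to \citet{Pham1997}, their semiparametric structure was studied by \citet{Amari2000}, and \citet{Tichavsky2009} and \citet{Lee2011} use fitted autoregressive models to approach the bound. \citet{Cardoso1994} observed that whitening limits the attainable precision. For independent non-Gaussian observations, adaptive efficient estimation is due to \citet{Chen2006}. We know of no estimator that has been shown to attain the bound for spatial data with unknown nonparametric covariance functions.

Here we give such an estimator. Our main result, Proposition~\ref{prop:main}, is its asymptotic normality. No minimal distance is needed, the covariances may decay like an arbitrarily small power of the distance, and the fields need not be Gaussian. Proposition~\ref{prop:compare} shows that the estimator dominates joint diagonalisation for every choice of kernels, and that under strong dependence joint diagonalisation does not even reach the rate $n^{1/2}$. Proposition~\ref{prop:minimax} gives a matching lower bound, including the constant. Relative to \citet{Bachoc2020} we add one requirement, H\"older continuity of the covariance functions apart from a nugget. Proposition~\ref{prop:counter} shows that no theorem of this kind holds uniformly over all stationary covariance functions.

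The main difficulty is that the covariance matrices can have very large eigenvalues, in directions that cannot be learned accurately. A small error in the weights of the likelihood equations can then destroy the rate. We therefore replace one factor of each equation by a nearby vector whose smoothed periodogram is uniformly small. This device is in the spirit of Kashin representations \citep{Lyubarskii2010}.

\section{Spatial blind source separation model}

\subsection{General assumptions}

The integers $d\geq1$ and $p\geq2$ are fixed, and the locations are any $n$ distinct points. The locations, $\Omega$ and the $K_a$ may change with $n$, provided that $\Omega$ and $\Omega^{-1}$ stay bounded and the constants below stay fixed. For a function $f$ on $\mathbb{R}^d$, let $[f]$ be the $n\times n$ matrix with elements $f(s_i-s_j)$. The vector $z_a=\{Z_a(s_1),\ldots,Z_a(s_n)\}^\T$ has covariance matrix $[K_a]$, and $K_a(0)=1$.

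\begin{assumption}\label{as:law}
For $a=1,\ldots,p$ we have $z_a=\Phi_ae_a$, where $\Phi_a$ is a deterministic matrix with any finite number of columns. The components of $e_1,\ldots,e_p$ are all independent, have mean zero and variance one, and have moment generating functions bounded by $t\mapsto\exp(\sigma^2t^2/2)$.
\end{assumption}

\begin{assumption}\label{as:spec}
For $a=1,\ldots,p$ we have $K_a(s)=\nu_af_0(s)+\int\cos(\omega^\T s)g_a(\omega)\,d\omega$, with a nugget $\nu_a\geq0$ and a spectral density $g_a\geq0$. There exist $\alpha\in(0,1)$ and $A<\infty$ such that, for all $h\in\mathbb{R}^d$,
\begin{equation}\label{eq:spec}
\int\|\omega\|^\alpha g_a(\omega)\,d\omega\leq A,\qquad
\int|g_a(\omega+h)-g_a(\omega)|\,d\omega\leq A\|h\|^\alpha .
\end{equation}
\end{assumption}

Gaussian fields satisfy Assumption~\ref{as:law}. In Assumption~\ref{as:spec} the density may be unbounded or vanish on large sets, and the estimator uses neither $\alpha$ nor $A$.

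\subsection{Identifiability}\label{sec:ident}

To allow for clustered locations we first apply a known linear filter. Let
\[
K_0(s)=f_0(s)+\exp(-\|s\|),\qquad H=[K_0],\qquad R(f)=H^{-1/2}[f]H^{-1/2}.
\]
Let $Y$ be $H^{-1/2}$ times the $n\times p$ matrix with rows $X(s_i)^\T$. Then $Y=(v_1,\ldots,v_p)\Omega^\T$, where $v_a=H^{-1/2}z_a$ has covariance matrix $R_a=R(K_a)$. Put $\rho_a=n^{-1}\tr R_a\leq1$, and let $\|\cdot\|_*$ denote the sum of the singular values.

\begin{assumption}\label{as:ident}
There exists $\delta>0$ such that, for large $n$, all $a\neq b$ and all real $x_1,x_2$,
\[
\|x_1R_b+x_2R_a\|_*\geq\delta n(|x_1|+|x_2|).
\]
\end{assumption}

Thus no two covariance matrices are asymptotically proportional, and $\rho_a\geq\delta$. No kernel is involved.

The precision with which fields $a$ and $b$ can be separated is described by two symmetric $2\times2$ matrices. For $\epsilon>0$ and $x\in\mathbb{R}^2$, put $T_a=(R_a+\epsilon\rho_aI_n)^{-1}$ and $M_x=x_1R_b+x_2R_a$, and define
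\begin{equation}\label{eq:info}
\begin{split}
x^\T\I_{ab}(\epsilon)x&=n^{-1}\tr(T_aM_xT_bM_x),\\
x^\T\mathcal V_{ab}(\epsilon)x&=n^{-1}\tr(T_aR_aT_aM_xT_bR_bT_bM_x).
\end{split}
\end{equation}
We have $\mathcal V_{ab}(\epsilon)\leq\I_{ab}(\epsilon)$, and $\I_{ab}(\epsilon)$ increases as $\epsilon$ decreases. If the $[K_a]$ are invertible, then with $\tau_{ab}=n^{-1}\tr([K_a]^{-1}[K_b])$,
\begin{equation}\label{eq:crb}
\I_{ab}(0)=\begin{pmatrix}\tau_{ab}&1\\1&\tau_{ba}\end{pmatrix}.
\end{equation}
This is the Fisher information per location for elements $(a,b)$ and $(b,a)$ of $\Gamma\Omega$, when the fields are Gaussian with known covariance functions \citep{Yeredor2010}.

The next assumption is used only for the lower bound. It says that two fields do not both have negligible variance on a common subspace of dimension proportional to $n$.

\begin{assumption}\label{as:nondeg}
For all $a\neq b$ we have $\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}\epsilon^2n^{-1}\tr(T_aT_b)=0$.
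\end{assumption}

\subsection{Relationships with earlier assumptions}

The following proposition gives conditions that are easy to check. Like all the other results, it is proved in Appendix~\ref{app:proofs}.

\begin{proposition}\label{prop:suff}
Let $K_1,\ldots,K_p$ be fixed.

\noindent(i) Suppose that $K_a$ is a nugget plus a covariance function $K$ with $K(0)-K(s)=O(\|s\|^\gamma)$ as $s\to0$, where $\gamma>0$. Then $K_a$ satisfies Assumption~\ref{as:spec} if, as $\|s\|\to\infty$, either $K(s)=O(\|s\|^{-d/2-\gamma})$, or $K(s)=O(\|s\|^{-\gamma})$ and $K$ is a mixture of the functions $\exp(-t\|s\|^2)$, $t>0$.

\noindent(ii) Assumption~\ref{as:ident} holds if there are constants $c,C>0$ with the following property. For large $n$ and each $a\neq b$, there are a set $\mathcal U$ of at least $cn$ locations with mutual distances at least $c$, and an even kernel with $|f(s)|\leq C(1+\|s\|)^{-d-c}$, such that
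\[
\Bigl|\sum_{s,s'\in\mathcal U}f(s-s')\{K_a(s-s')-K_b(s-s')\}\Bigr|\geq cn .
\]

\noindent(iii) Suppose that Assumption~\ref{as:spec} holds and the $\rho_a$ are bounded away from zero. Then Assumption~\ref{as:nondeg} holds if all fields but at most one have $\nu_a>0$. It also holds if all fields but at most one have $\nu_a>0$ or $g_a>0$ almost everywhere, provided that the proportion of locations with a neighbour within distance $u$ tends to zero as $n\to\infty$ and then $u\downarrow0$.
\end{proposition}

Part (i) covers the Mat\'ern and powered exponential families, and the Cauchy family $(1+\|s\|^\kappa)^{-\lambda}$ for all $0<\kappa\leq2$ and $\lambda>0$. It also covers every covariance function allowed by \citet{Bachoc2020} that is H\"older continuous apart from a nugget. By part (ii), their conditions on the locations and the kernels imply Assumption~\ref{as:ident}. It is even enough that they hold on a fixed fraction of the locations, wherever the others lie.

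\section{Asymptotic properties of an adaptive estimator}

\subsection{Pilot estimator}

For an integer $L\geq1$, let
\[
f_{L,\omega}(s)=\cos(\omega^\T s)\exp(-\|s\|/L),\qquad \mathcal W_L=L^{-2}\mathbb{Z}^d\cap[-L,L]^d .
\]
The estimator uses the universal sequences
\[
\epsilon_n=1/\log n,\quad r=\exp\{-(\log n)^{1/4}\},\quad L=\lceil\exp\{(\log n)^{1/2}\}\rceil,\quad D=\lceil n^{\log n}\rceil .
\]
Let $\mathcal R$ be the set of matrices $nR(f)/\tr R(f)$ with $f=\theta_0f_0+\sum_{\omega\in\mathcal W_L}\theta_\omega f_{L,\omega}$, where the coefficients are multiples of $L^{-3d-1}$ in $[0,1]$, not all zero. Let $\Theta$ be the finite set of all $\vartheta=(\Omega',R_1',\ldots,R_p')$ with $R_a'\in\mathcal R$ and $\Omega'$ an invertible matrix with elements in $L^{-1}\mathbb{Z}\cap[-L,L]$. Stack the columns of $Y$ into a vector $y$. Its covariance matrix under $\vartheta$ is
\[
\mathcal K(\vartheta)=\sum_{a=1}^p(\Omega'_{\cdot a}\Omega_{\cdot a}'^{\,\T})\otimes R_a' ,
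\]
where $\Omega'_{\cdot a}$ is the $a$th column of $\Omega'$. Let $\mathcal S$ consist of the matrices obtained from the differences $\mathcal K(\vartheta)-\mathcal K(\vartheta')$, for $\vartheta,\vartheta'\in\Theta$, by replacing each eigenvalue by its sign.

\begin{definition}\label{def:pilot}
The pilot $\tilde\vartheta=(\tilde\Omega,\tilde R_1,\ldots,\tilde R_p)$ is drawn from $\Theta$ with probabilities proportional to $\exp\{-L^{3d+2}\widehat\ell(\vartheta)\}$, where
\[
\widehat\ell(\vartheta)=n^{-1}\max_{M\in\mathcal S}\bigl|y^\T My-\tr\{M\mathcal K(\vartheta)\}\bigr| .
\]
\end{definition}

The criterion is a matrix version of the minimum distance criterion of \citet{Yatracos1985}, and the draw is the exponential mechanism of \citet{McSherry2007}. The draw makes the pilot asymptotically independent of the data. This replaces sample splitting, which is not available under long memory.

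\subsection{Estimating equations}

Define the closed symmetric convex set
\[
\C=\{u\in\mathbb{R}^n:\ u^\T R(f_{D,\omega})u\leq n\log^4n\ \text{ for all }\omega\in\mathcal W_D\}.
\]
Let $\Pi$ be the Euclidean projection onto $\C$, and let $\psi(x)=\E\{\Pi(x+\xi)\}$ with $\xi\sim\mathcal N(0,I_n)$. The map $\psi$ is smooth and odd, and takes its values in $\C$. Put $\tilde T_a=(\tilde R_a+\epsilon_nI_n)^{-1}$ and $\tilde W_{ab}=\tilde T_a\tilde R_b\tilde T_b$. For a matrix $\Gamma$ with rows $\gamma_1^\T,\ldots,\gamma_p^\T$, let
\[
\Psi_{ab}(\Gamma)=n^{-1}\psi(\tilde W_{ab}^\T Y\gamma_a)^\T Y\gamma_b\qquad(a\neq b).
\]

\begin{definition}\label{def:est}
The estimator $\widehat\Gamma$ is any measurable minimiser of $\sum_{a\neq b}\Psi_{ab}(\Gamma)^2$ over the matrices $\Gamma$ such that $\Gamma\tilde\Omega$ has unit diagonal and $\|\Gamma\tilde\Omega-I_p\|\leq r$.
\end{definition}

With the true covariance matrices, $\epsilon_n=0$ and $\psi$ the identity, the equations $\Psi_{ab}=0$ would be the Gaussian likelihood equations. Constraint \eqref{eq:white} is not imposed.

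\subsection{Asymptotic normality}

As in \citet{Bachoc2020}, covariance matrices are not assumed to converge, and distributions are compared through a metric $d_w$ for weak convergence. A scaled permutation is a matrix with exactly one non-zero element in each row and column. With $\epsilon=\epsilon_n$, put
\[
W_{ab}=T_aR_bT_b,\qquad S_{ab}=v_a^\T W_{ab}v_b,\qquad
\Sigma_{ab}=\I_{ab}(\epsilon_n)^{-1}\mathcal V_{ab}(\epsilon_n)\I_{ab}(\epsilon_n)^{-1}.
\]

\begin{proposition}\label{prop:main}
Suppose that Assumptions \ref{as:law} to \ref{as:ident} hold. With probability tending to one there is a scaled permutation $P$ such that $P\widehat\Gamma\Omega=I_p+\widehat\Delta$, where $\widehat\Delta$ has zero diagonal, and for $a<b$,
\begin{equation}\label{eq:expansion}
n^{1/2}\begin{pmatrix}\widehat\Delta_{ab}\\ \widehat\Delta_{ba}\end{pmatrix}
=-n^{-1/2}\I_{ab}(\epsilon_n)^{-1}\begin{pmatrix}S_{ab}\\S_{ba}\end{pmatrix}+o_p(1).
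\end{equation}
Let $Q_n$ be the joint distribution of the vectors on the left, and let $\Sigma$ be block diagonal with blocks $\Sigma_{ab}$. Then $\Sigma$ is bounded and
\[
d_w\{Q_n,\mathcal N(0,\Sigma)\}\to0 .
\]
Furthermore, $\Sigma_{ab}\leq\I_{ab}(\epsilon)^{-1}$ for all $\epsilon\geq\epsilon_n$.
\end{proposition}

The leading term in \eqref{eq:expansion} involves the true covariance matrices and not the pilot. Hence neither their estimation nor the random draw has any effect to first order. The matrix $\Sigma$ does not depend on $\Omega$ or on higher moments. The scales of the rows of $\widehat\Gamma$ are left free. They do not affect the separation, and the variance of a long-memory field cannot in general be estimated at the rate $n^{1/2}$.

\section{Efficiency comparison}

\subsection{The Cram\'er--Rao bound and joint diagonalisation}

\begin{proposition}\label{prop:compare}
(i) Suppose that Assumptions \ref{as:law} to \ref{as:ident} hold and the eigenvalues of the $R_a$ are bounded away from zero. Then
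\[
\Sigma_{ab}-\frac{1}{\tau_{ab}\tau_{ba}-1}\begin{pmatrix}\tau_{ba}&-1\\-1&\tau_{ab}\end{pmatrix}\to0 .
\]

\noindent(ii) Suppose that Assumption~\ref{as:spec} holds together with the assumptions of Proposition 7 of \citet{Bachoc2020}, for even kernels $f_1,\ldots,f_k$. Let $F_k$ be the asymptotic covariance matrix in that proposition. Scale the rows of $\widehat\Gamma$ so that $\widehat\Gamma\widehat M(f_0)\widehat\Gamma^\T$ has unit diagonal. Then, up to the order and signs of the rows, the row vectorisation of $n^{1/2}(\widehat\Gamma-\Omega^{-1})$ is asymptotically normal in the sense of $d_w$, with mean zero and a covariance matrix $F_*$ such that
\[
\liminf_{n\to\infty}\lambda_{\min}(F_k-F_*)\geq0 .
\]

\noindent(iii) Suppose that the fields are Gaussian and $n^{-1}\tr([K_a][K_b])\to\infty$ for some $a\neq b$. Then no estimator $\Gamma$ obeying \eqref{eq:white} satisfies $P\Gamma\Omega=I_p+O_p(n^{-1/2})$ for scaled permutations $P$.
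\end{proposition}

The eigenvalue condition in (i) holds, for instance, for separated locations and fields with nuggets. Part (ii) needs no such condition.

The gain can be arbitrarily large even for short memory. Take $d=1$, $p=2$, $s_i=i$ and $0<\theta<1/2$. Let $K_1$ and $K_2$ be the piecewise linear functions equal to $1$ at lag $0$, to $\theta$ and $-\theta$ respectively at lags $\pm1$, and to zero at the other integers. By Szeg\H{o}'s theorem, $\tau_{12}$ and $\tau_{21}$ tend to $2(1-4\theta^2)^{-1/2}-1$, so the asymptotic variance of $n^{1/2}(\widehat\Delta_{12}+\widehat\Delta_{21})$ is $(1-4\theta^2)^{1/2}$. For joint diagonalisation it is $1-2\theta^2$ whatever the kernels, by \eqref{eq:jd} below. The ratio tends to zero as $\theta\to1/2$.

For an example with long memory, take the grid $\{1,\ldots,m\}^d$ and Gaussian fields with $K_a(s)=(1+\|s\|^2)^{-\lambda_a/2}$, where the $\lambda_a>0$ are distinct and $\lambda_1+\lambda_2\leq d$. Assumptions \ref{as:law} to \ref{as:nondeg} hold by Proposition~\ref{prop:suff}. Thus $\widehat\Gamma$ converges at the rate $n^{1/2}$, whereas by (iii) joint diagonalisation does not.

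\subsection{Local minimax bound}

We measure the error by the minimum distance index of \citet{Ilmonen2010},
\[
\MDI(\Gamma)=(p-1)^{-1/2}\inf_P\|P\Gamma\Omega-I_p\|_F ,
\]
where $P$ runs over the scaled permutations. Fix $\Omega$ and $K_1,\ldots,K_p$ satisfying Assumption~\ref{as:spec}, and increase $A$ if necessary so that $K_0/2$ also satisfies it. Let $\mathcal M_t$ be the set of Gaussian models $(\Omega',K_1',\ldots,K_p')$ that satisfy Assumption~\ref{as:spec} with the same constants and
\[
\|\Omega'-\Omega\|\leq t,\qquad|\nu_a'-\nu_a|+\int|g_a'-g_a|\leq t\quad(a=1,\ldots,p).
\]
For any estimator $\Gamma$, possibly randomised, let
\[
\mathcal E_{n,m,t}(\Gamma)=\sup_{\mathcal M_t}\E\bigl[\min\{m,n(p-1)\MDI(\Gamma)^2\}\bigr],
\]
where the expectation and the index are computed under the model in $\mathcal M_t$.

\begin{proposition}\label{prop:minimax}
Suppose that Assumptions \ref{as:spec} to \ref{as:nondeg} hold, and let
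\[
\Xi=\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}\sum_{a<b}\tr\{\I_{ab}(\epsilon)^{-1}\}.
\]
Then
\[
\lim_{t\downarrow0}\lim_{m\to\infty}\limsup_{n\to\infty}\inf_\Gamma\mathcal E_{n,m,t}(\Gamma)
=\lim_{t\downarrow0}\lim_{m\to\infty}\limsup_{n\to\infty}\mathcal E_{n,m,t}(\widehat\Gamma)=\Xi<\infty .
\]
If Assumptions \ref{as:spec} and \ref{as:nondeg} hold and the $\rho_a$ are bounded away from zero, but Assumption~\ref{as:ident} fails, then the leftmost quantity is infinite.
\end{proposition}

Thus $\Xi$ is the smallest risk that any method can guarantee, and in this setting Assumption~\ref{as:ident} is necessary as well as sufficient for the rate $n^{1/2}$. Under the condition of Proposition~\ref{prop:compare}(i), $\Xi$ is the upper limit of $\sum_{a<b}(\tau_{ab}+\tau_{ba})/(\tau_{ab}\tau_{ba}-1)$.

\subsection{The role of the spectral condition}

One might hope to attain the bound uniformly over all stationary covariance functions. This is impossible, even if the Cram\'er--Rao bound is of order $1/n$ and all the matrices $[K_a]$ are well conditioned.

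\begin{proposition}\label{prop:counter}
Let $d=1$, $p=2$ and $n$ be even. For either inequality in \eqref{eq:spec}, there are locations and a finite family of Gaussian models that satisfy Assumptions \ref{as:law} to \ref{as:nondeg} uniformly in $n$, except for that inequality, and have $\tau_{12}=4/3$ and $\tau_{21}=1$. For every estimator $\Gamma$, one of these models gives
\[
\pr\{\MDI(\Gamma)\geq c\}\geq1/7,
\]
where $c>0$ is an absolute constant.
\end{proposition}

The construction uses a Riesz product to encode a hidden matching in a covariance function. The resulting testing problem is the broken sample problem, for which the second moment calculation is known \citep{Elimelech2023,Jiao2025}.

\section{Discussion}

The results determine the best attainable asymptotic precision at the rate $n^{1/2}$, and show that it can be reached without knowing the covariance functions. They fall short in several respects. The estimator is a theoretical construction, since the pilot searches a set whose size grows faster than any power of $n$, and we make no claim about its performance in finite samples. The proof of Proposition~\ref{prop:main} uses the pilot only through Lemma~\ref{lem:pilot}, so a faster pilot with the same properties could be substituted. The lower bound concerns Gaussian fields, and for other fields higher moments may carry more information.

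Three questions remain open. We do not know the minimax constant when Assumption~\ref{as:nondeg} fails, although Propositions \ref{prop:main} and \ref{prop:compare} still apply. We do not determine the optimal rate when Assumption~\ref{as:ident} fails, which is typical of pure infill sampling. Finally, Proposition~\ref{prop:counter} does not say how far H\"older continuity can be weakened when the locations are separated and the covariances are summable.

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Notation}

Positive constants $c$ and $C$ may change between occurrences and do not depend on $n$, which is assumed large. The norm $\|\cdot\|$ is the Euclidean or spectral norm and $\|\cdot\|_F$ is the Frobenius norm. Inequalities between symmetric matrices refer to the non-negative definite order. We often use that $\tr(PMQM^\T)$ is increasing in $P\geq0$ and in $Q\geq0$, and that
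\begin{equation}\label{eq:frob}
\|\Phi^\T M\Phi'\|_F^2\leq\|M\|^2\|\Phi\Phi^\T\|_F\|\Phi'\Phi'^{\,\T}\|_F .
\end{equation}

Let $k_1$ be the probability density proportional to $(1+\|\omega\|^2)^{-(d+1)/2}$, and let $k_L(\omega)=L^dk_1(L\omega)$. The cosine transform of $k_L(\cdot-\omega)$ is $f_{L,\omega}$. For each $\omega$ the matrix with elements $\cos\{\omega^\T(s_i-s_j)\}$ is non-negative definite with trace $n$, and $H\geq I_n$. Hence, if $f$ is $\nu f_0$ plus the cosine transform of an integrable function $g$, then
\begin{equation}\label{eq:nuclear}
\|R(f)\|_*\leq n\Bigl(|\nu|+\int|g|\Bigr),
\end{equation}
and $R(f)\geq0$ if $\nu\geq0$ and $g\geq0$. Finally, $\beta=\alpha/(2d+1)$.

\section{Proofs}\label{app:proofs}

\subsection{Introduction}

Section~\ref{sec:general} collects general results, and \S\,\ref{sec:two} studies the pilot and the map $\psi$. The later sections prove Propositions \ref{prop:suff} to \ref{prop:counter} in turn. We use three facts about a vector $e$ whose components are as in Assumption~\ref{as:law}.

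First, if $0\leq M\leq I$, then
\begin{equation}\label{eq:mgf}
\E\exp\{e^\T Me/(4\sigma^2)\}\leq\exp(\tr M/2).
\end{equation}
Indeed, for an independent standard normal vector $\xi$, the left side is $\E\exp\{\xi^\T M^{1/2}e/(2^{1/2}\sigma)\}$, which is at most $\E\exp(\xi^\T M\xi/4)=\det(I-M/2)^{-1/2}$.

Second, the Hanson--Wright inequality \citep{Rudelson2013} implies that, for every matrix $M$ and $t\geq1$,
\begin{equation}\label{eq:hw}
\pr(|e^\T Me-\tr M|>Ct\|M\|_F)\leq2\exp(-t).
\end{equation}

Third, if the matrices $M_n$ are symmetric with zero diagonal, $\|M_n\|\to0$ and the variance of $e^\T M_ne$ converges, then $e^\T M_ne$ converges in distribution to the centred normal law with the limiting variance \citep[Theorem 5.2]{deJong1987}.

\subsection{General results}\label{sec:general}

\begin{lemma}\label{lem:approx}
Let $g\geq0$ have integral at most one and satisfy \eqref{eq:spec} with a constant $A'\geq1$ in place of $A$. For every integer $L\geq1$ there are non-negative multiples $\theta_\omega$ of $L^{-3d-1}$, for $\omega\in\mathcal W_L$, such that
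\[
\sum_\omega\theta_\omega\leq\int g,\qquad
\int\Bigl|g-\sum_\omega\theta_\omega k_L(\cdot-\omega)\Bigr|\leq CA'L^{-\alpha}.
\]
\end{lemma}

\begin{proof}
We have $\int|g-g*k_L|\leq A'\int\|h\|^\alpha k_L(h)\,dh=CA'L^{-\alpha}$. View $g*k_L$ as a mixture of translates of $k_L$. Discard the mixing mass outside $[-L,L]^d$, which is at most $A'L^{-\alpha}$. Move the rest to the nearest points of $\mathcal W_L$, at a cost of at most $d^{1/2}L^{-2}\int\|\nabla k_L\|\leq C/L$. Rounding the weights down costs at most $|\mathcal W_L|L^{-3d-1}\leq3^d/L$.
\end{proof}

\begin{lemma}\label{lem:tail}
Under Assumption~\ref{as:spec}, the following hold for every $B\geq1$.

\noindent(i) The sum of the eigenvalues of $R_a$ that exceed $B$ is at most $CB^{-\beta}n$. Consequently, $\|R_a\|_F\leq Cn^{1-\beta/4}$.

\noindent(ii) For every $u\in2\C$ we have $u^\T R_au\leq CB\|u\|^2+CB^{-\beta}n\log^4n$.
\end{lemma}

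\begin{proof}
For every integer $L\geq1$ and $\omega\in\mathcal W_L$, we have $k_L(x-\omega)\leq L^dk_1(x-\omega)\leq C_1L^{2d+1}k_1(x)$. Let $g_{a,B}=(g_a-Bk_1)_+$. Lemma~\ref{lem:approx}, with the largest $L$ such that $C_1L^{2d+1}\leq B$, gives $\int g_{a,B}\leq CB^{-\beta}$. If there is no such $L$, this bound is trivial. Let $K_{a,B}$ be the cosine transform of $g_{a,B}$. Since $\nu_a\leq B$ and $R(K_0)=I_n$,
\begin{equation}\label{eq:split}
R_a\leq BI_n+R(K_{a,B}),\qquad\tr R(K_{a,B})\leq CB^{-\beta}n .
\end{equation}
If $P$ is the spectral projection of $R_a$ for the eigenvalues above $2B$, then
\[
\tr(PR_a)\leq B\tr P+CB^{-\beta}n\leq\tfrac12\tr(PR_a)+CB^{-\beta}n .
\]
As also $\tr R_a\leq n$, the first claim of (i) follows. It gives $\|R_a\|_F\leq Bn^{1/2}+CB^{-\beta}n$, and we take $B=n^{1/4}$.

The function $g_{a,B}$ satisfies \eqref{eq:spec} with constant $CB$. By Lemma~\ref{lem:approx} with $L=D$ and by \eqref{eq:nuclear}, $R(K_{a,B})$ is within $CBnD^{-\alpha}\leq CB$, in spectral norm, of a matrix $\sum_\omega\theta_\omega R(f_{D,\omega})$ with $\theta_\omega\geq0$ and $\sum_\omega\theta_\omega\leq CB^{-\beta}$. Now (ii) follows from \eqref{eq:split} and the definition of $\C$.
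\end{proof}

Part (i) allows us to split $R_a$ at any level $B$ into a matrix of norm at most $B$ and a non-negative definite matrix of trace at most $CB^{-\beta}n$. Together with \eqref{eq:frob} and \eqref{eq:hw}, it also gives, for deterministic $M$,
\begin{equation}\label{eq:lln}
v_a^\T Mv_b=I(a=b)\tr(MR_a)+O_p(\|M\|n^{1-\beta/4}).
\end{equation}

\begin{lemma}\label{lem:info}
Under Assumptions \ref{as:spec} and \ref{as:ident}, $\I_{ab}(\epsilon)\geq cI_2$ for all $\epsilon\in(0,1]$.
\end{lemma}

\begin{proof}
Let $P_a$ be the spectral projection of $R_a$ for the eigenvalues not exceeding $B$. The rank of $I_n-P_a$ is at most $n/B$. Splitting $R_l$ at level $B^{1/2}$ gives $\|(I_n-P_a)R_l\|_*\leq(B^{-1/2}+CB^{-\beta/2})n$ for every $l$. Hence, for a large fixed $B$ and all unit vectors $x$, Assumption~\ref{as:ident} yields $\|P_aM_xP_b\|_*\geq\delta n/2$, so that $\|P_aM_xP_b\|_F^2\geq\delta^2n/4$. Finally, use $T_a\geq P_a/(B+1)$ in \eqref{eq:info}.
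\end{proof}

Suppose that the $\rho_a$ are bounded away from zero. Dividing $v_a$ by $\rho_a^{1/2}$ and multiplying the $a$th column of $\Omega$ by $\rho_a^{1/2}$ leaves $Y$ unchanged and makes $\tr R_a=n$. We call this the normalised model. Assumption~\ref{as:ident} and Lemmas \ref{lem:tail} and \ref{lem:info} carry over to it, with other constants. Let $\Lambda=\diag\{(\rho_a/\rho_b)^{1/2},(\rho_b/\rho_a)^{1/2}\}$. Normalisation multiplies $(\widehat\Delta_{ab},\widehat\Delta_{ba})^\T$ by $\Lambda^{-1}$ and $(S_{ab},S_{ba})^\T$ by $\Lambda$, and turns $\I_{ab}$ into $\Lambda\I_{ab}\Lambda$. So \eqref{eq:expansion} holds in one model if and only if it holds in the other.

\begin{lemma}\label{lem:pert}
In the normalised model, let $\epsilon,t\in(0,1]$ and let $R_a'\geq0$ satisfy $\|R_a'-R_a\|_*\leq tn$ for all $a$. Let $T_a'=(R_a'+\epsilon I_n)^{-1}$ and $N=T_a'R_b'T_b'-T_aR_bT_b$. Then, for every $l$,
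\[
|\tr(NR_l)|+\tr(N^\T R_lN)\leq C\epsilon^{-3}t^{\beta/2}n .
\]
\end{lemma}

\begin{proof}
We have $\|N\|\leq2/\epsilon$ and $\|T_a'-T_a\|_*\leq\epsilon^{-2}tn$. The identity
\[
N=(T_a'-T_a)(I_n-\epsilon T_b')-\epsilon T_a(T_b'-T_b)
\]
gives $\|N\|_*\leq2\epsilon^{-2}tn$. Split $R_l$ at level $B=t^{-1/2}$. Then $|\tr(NR_l)|\leq B\|N\|_*+C\|N\|B^{-\beta}n$, and $\tr(N^\T R_lN)$ is at most $\|N\|$ times the same bound.
\end{proof}

\subsection{The pilot and the smoothed projection}\label{sec:two}

\begin{lemma}\label{lem:pilot}
Suppose that Assumptions \ref{as:law} to \ref{as:ident} hold, and consider the normalised model. There is a deterministic distribution $\pi$ on $\Theta$ with the following two properties. The joint law of the latent fields and the pilot is within $o(1)$, in total variation, of the law under which the pilot is drawn independently from $\pi$. With $\pi$-probability tending to one, after permuting the components of the pilot and changing the signs of columns of $\tilde\Omega$,
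\begin{equation}\label{eq:pilot}
\|\Omega^{-1}\tilde\Omega-I_p\|\leq CL^{-\alpha},\qquad\max_a\|\tilde R_a-R_a\|_*\leq CL^{-\alpha}n .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the covariance matrix of $y$. Define $\ell$ as $\widehat\ell$, with $\tr(M\mathcal K)$ in place of $y^\T My$, and let $\pi(\vartheta)$ be proportional to $\exp\{-L^{3d+2}\ell(\vartheta)\}$. We have
\[
\log|\mathcal S|\leq2\log|\Theta|\leq CL^{3d}\log L,\qquad L=n^{o(1)},\qquad\|\mathcal K\|_F\leq Cn^{1-\beta/4}.
\]
By \eqref{eq:frob}, \eqref{eq:hw} and a union bound over $\mathcal S$, it follows that $\zeta=L^{3d+2}\max_\vartheta|\widehat\ell(\vartheta)-\ell(\vartheta)|\to0$ in probability. The conditional probabilities of the pilot given the fields are at least $\exp(-2\zeta)$ times those under $\pi$. This proves the first property.

By Lemma~\ref{lem:approx}, \eqref{eq:nuclear} and the lower bound on the original $\rho_a$, some $\vartheta_0\in\Theta$ has $\|\mathcal K(\vartheta_0)-\mathcal K\|_*\leq CL^{-\alpha}n$, and thus $\ell(\vartheta_0)\leq CL^{-\alpha}$. The $\pi$-probability that $\ell(\tilde\vartheta)>\ell(\vartheta_0)+1/L$ is at most $|\Theta|\exp(-L^{3d+1})\to0$. The definition of $\mathcal S$ gives $\|\mathcal K(\tilde\vartheta)-\mathcal K(\vartheta_0)\|_*\leq n\{\ell(\tilde\vartheta)+\ell(\vartheta_0)\}$. So, with probability tending to one, $\|\mathcal K(\tilde\vartheta)-\mathcal K\|_*\leq CL^{-\alpha}n$.

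Let $U=\Omega^{-1}\tilde\Omega$. For an $n\times n$ matrix $M$ with $\|M\|\leq1$, let $J$ and $\tilde J$ be the diagonal matrices with elements $n^{-1}\tr(MR_a)$ and $n^{-1}\tr(M\tilde R_a)$. Multiply $\mathcal K-\mathcal K(\tilde\vartheta)$ by $\Omega^{-1}\otimes I_n$ on the left and by its transpose on the right, and take the trace of each block against $M$. This gives $\|J-U\tilde JU^\T\|\leq CL^{-\alpha}$. The choice $M=I_n$ shows that $\|UU^\T-I_p\|\leq CL^{-\alpha}$. Hence $\|JU-U\tilde J\|\leq CL^{-\alpha}$ for every $M$, and the supremum over $M$ yields
\[
|U_{al}|\,\|R_a-\tilde R_l\|_*\leq CL^{-\alpha}n\qquad(a,l=1,\ldots,p).
\]
Each column $l$ of $U$ has an element with $|U_{al}|\geq(2p)^{-1/2}$, and for this $a$ we get $\|R_a-\tilde R_l\|_*\leq CL^{-\alpha}n$. For $b\neq a$, Assumption~\ref{as:ident} then gives $\|R_b-\tilde R_l\|_*\geq cn$, so that $|U_{bl}|\leq CL^{-\alpha}$. Being nearly orthogonal, $U$ is within $CL^{-\alpha}$ of a signed permutation matrix.
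\end{proof}

The next lemma controls $\psi$ and its Jacobian $\psi'$ at all points simultaneously. The uniformity comes from the PAC-Bayesian method; see \citet{Catoni2007}.

\begin{lemma}\label{lem:psi}
Suppose that Assumptions \ref{as:law} to \ref{as:ident} hold, and consider the normalised model with $\epsilon=\epsilon_n$. Let $a\neq b$ and $u=W_{ab}^\T v_a$, and let $B=B_n\geq1$ be deterministic. With probability tending to one, $u\in\C/2$ and, for all $x\in\mathbb{R}^n$,
\begin{align}
\|\psi(x)-x\|&\leq\|x-u\|+1,\label{eq:psi0}\\
\|\{I_n-\psi'(x)\}v_b\|^2&\leq CB(n^{1/2}+\|x-u\|)(1+\|x-u\|)+B^{-\beta}n\log n .\label{eq:psi1}
\end{align}
\end{lemma}

\begin{proof}
The covariance matrix of $u$ has norm at most $\|T_aR_aT_a\|\leq\log n$. So $u^\T R(f_{D,\omega})u$ is a non-negative quadratic form in $e_a$ whose matrix has trace at most $n\log n$. By \eqref{eq:mgf}, applied to this matrix divided by $n\log n$, the form exceeds $(n\log^4n)/4$ with probability at most $2\exp(-c\log^3n)$. Since $\log|\mathcal W_D|\leq C\log^2n$, we get $\pr(u\notin\C/2)\leq n^{-3}$. The same bound holds for $\xi\sim\mathcal N(0,I_n)$.

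If $u\in\C/2$, the distance from $x+\xi$ to $\C$ is at most $\|x-u\|+\|\xi\|I(\xi\notin\C/2)$. Writing $\E_\xi$ for the expectation over $\xi$ alone, we obtain
\begin{equation}\label{eq:dist}
\{\E_\xi\|x+\xi-\Pi(x+\xi)\|^2\}^{1/2}\leq\|x-u\|+1 ,
\end{equation}
which implies \eqref{eq:psi0}.

The projection $\Pi$ is $1$-Lipschitz and is the gradient of a convex function. Hence $N(w)=I_n-\Pi'(w)$ exists, is symmetric and satisfies $0\leq N(w)\leq I_n$ for almost every $w$. Put $\bar N(x)=\E_\xi N(x+\xi)=I_n-\psi'(x)$. Gaussian integration by parts and \eqref{eq:dist} give
\begin{equation}\label{eq:stein}
\tr\bar N(x)=\E_\xi[\xi^\T\{x+\xi-\Pi(x+\xi)\}]\leq n^{1/2}(\|x-u\|+1).
\end{equation}

Write $v_b=v'+v''$, where $v'$ is the projection of $v_b$ onto the eigenspaces of $R_b$ with eigenvalues at most $B$. By Lemma~\ref{lem:tail}(i) and Markov's inequality, $\|v''\|^2\leq(B^{-\beta}n\log n)/2$ with probability tending to one. Let
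\[
F(w)=v'^{\,\T}N(w)v'/(4\sigma^2B)-\tr N(w)/2 .
\]
For each fixed $w$, \eqref{eq:mgf} gives $\E\exp\{F(w)\}\leq1$. As $u$ is independent of $v'$, Fubini's theorem and Markov's inequality show that $\E_\xi\exp\{F(u+\xi)\}\leq n$ with probability at least $1-1/n$. The Kullback--Leibler divergence of $\mathcal N(x,I_n)$ from $\mathcal N(u,I_n)$ is $\|x-u\|^2/2$. On the last event, the Donsker--Varadhan inequality therefore gives $\E_\xi F(x+\xi)\leq\|x-u\|^2/2+\log n$ for all $x$. That is,
\[
v'^{\,\T}\bar N(x)v'\leq2\sigma^2B\{\tr\bar N(x)+\|x-u\|^2+2\log n\}.
\]
Combine this with \eqref{eq:stein} and $\|\bar N(x)v_b\|^2\leq2v'^{\,\T}\bar N(x)v'+2\|v''\|^2$ to obtain \eqref{eq:psi1}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:suff}}

(i) By the truncation inequality for characteristic functions, the spectral measure of $K$ has mass $O(w^{-\gamma})$ outside the ball of radius $w$. This gives the first inequality in \eqref{eq:spec} for $\alpha<\gamma$. Under the first decay condition $K$ is square integrable, so it has a square integrable spectral density $g$. Plancherel's identity gives, for $\|h\|\leq1$ and some $c>0$,
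\[
\int|g(\omega+h)-g(\omega)|^2d\omega\leq C\int\min(1,\|h\|^2\|s\|^2)K(s)^2ds\leq C\|h\|^c .
\]
The second inequality in \eqref{eq:spec} follows for small $\alpha$, by the Cauchy--Schwarz inequality inside the ball of radius $\|h\|^{-c/(2d)}$ and the tail bound outside it.

Under the second condition let $\mu$ be the mixing measure. Evaluating $K$ at $\|s\|=t^{-1/2}$ gives $\mu(0,t]\leq Ct^{\gamma/2}$ and $\mu[t,\infty)\leq Ct^{-\gamma/2}$. So $t^{\alpha/2}+t^{-\alpha/2}$ is $\mu$-integrable for $\alpha<\min(\gamma,1)$. The spectral density of $\exp(-t\|s\|^2)$ satisfies \eqref{eq:spec} with constant $C(t^{\alpha/2}+t^{-\alpha/2})$, and we integrate over $t$.

(ii) Let $F$ and $F_0$ be obtained from $[f]$ and $I_n$ by setting to zero the rows and columns outside $\mathcal U$. Since $\mathcal U$ is separated, the submatrices of $[f]$ and $H$ indexed by $\mathcal U$ have bounded absolute row sums. The non-zero eigenvalues of $H^{1/2}FH^{1/2}$ are those of the product of these submatrices, so this symmetric matrix has bounded norm. So has $H^{1/2}F_0H^{1/2}$. Taking traces against $M_x$ shows that
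\[
C\|M_x\|_*\geq|\mathcal U|\,|x_1+x_2|+\bigl|x_1\tr(F[K_b])+x_2\tr(F[K_a])\bigr| .
\]
The two traces are $O(n)$ and differ by at least $cn$, which gives the claim.

(iii) Since $\epsilon\|T_b\|\leq C$, it suffices to show that $\epsilon n^{-1}\tr T_a\to0$, as $n\to\infty$ and then $\epsilon\downarrow0$, for each field with one of the stated properties. This holds if for each $\gamma>0$ there is $c>0$ such that, for large $n$, $w^\T[K_a]w\geq cw^\T Hw$ on a subspace of codimension at most $3\gamma n$. As $\tr H=2n$, we have $w^\T Hw\leq2\|w\|^2/\gamma$ on a subspace of codimension at most $\gamma n$. It remains to obtain $w^\T[K_a]w\geq c\|w\|^2$ on a subspace of codimension at most $2\gamma n$. This is immediate if $\nu_a>0$.

Otherwise, choose $u$ so that all but $\gamma n$ locations have no neighbour within distance $u$, and consider vectors $w$ supported on these locations. Let $g$ be a probability density whose cosine transform vanishes for $\|s\|\geq u$, and put $g''=(g-g_a/c)_+$. Then $g_a\geq c(g-g'')$, and $\int g''\leq\gamma/2$ for small $c$ by dominated convergence. Hence $w^\T[K_a]w\geq c(\|w\|^2-w^\T Mw)$ for a matrix $M\geq0$ of trace at most $\gamma n/2$. At most $\gamma n$ eigenvalues of $M$ exceed $1/2$, which completes the proof. \qed

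\subsection{Proof of Proposition~\ref{prop:main}}

We work in the normalised model, with $\epsilon=\epsilon_n$. Permuting the components of the pilot and changing their signs only permutes the rows of the minimisers in Definition~\ref{def:est} and changes their signs, because $\psi$ is odd. By Lemma~\ref{lem:pilot} we may therefore treat the pilot as deterministic and assume \eqref{eq:pilot}.

Call $\Gamma$ feasible if it satisfies the constraints of Definition~\ref{def:est}. We write $\eta$ for any quantity that is $O_p(r^c)$ for some $c>0$, uniformly over feasible $\Gamma$. Negative powers of $L$ and of $n$ are of this type, as are positive powers of $|\eta|$ and products of $\eta$ with powers of $\log n$.

Let $G=\Gamma\Omega$, let $\Delta$ be its off-diagonal part, and let $U=\Omega^{-1}\tilde\Omega$. For feasible $\Gamma$ we have $\|G-I_p\|\leq Cr$. The constraint that $GU$ has unit diagonal reads
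\[
G_{aa}=U_{aa}^{-1}\Bigl(1-\sum_{l\neq a}\Delta_{al}U_{la}\Bigr).
\]
So $\Delta$ determines $\Gamma$. If $G^0=\diag(U_{11}^{-1},\ldots,U_{pp}^{-1})$ denotes the value of $G$ at $\Delta=0$, then $\|G-G^0\|\leq C\|\Delta\|$. Since $L^{-\alpha}=o(r)$, every $\Delta$ with $\|\Delta\|\leq cr$ corresponds to a feasible $\Gamma$.

Fix $a\neq b$ and write $W=W_{ab}$ and $\tilde W=\tilde W_{ab}$. Both have norm at most $\log n$. Put
\[
u=W^\T v_a,\qquad x=\tilde W^\T\sum_lG_{al}v_l,\qquad x^0=G^0_{aa}\tilde W^\T v_a ,
\]
so that $n\Psi_{ab}(\Gamma)=\sum_lG_{bl}\psi(x)^\T v_l$. We have $\|v_l\|=O_p(n^{1/2})$, and Lemma~\ref{lem:pert} gives $\|(\tilde W-W)^\T v_a\|=\eta n^{1/2}$. With \eqref{eq:psi0} it follows that
\begin{equation}\label{eq:close}
\|x-u\|+\|x^0-u\|+\|\psi(x)-u\|+\|\psi(x^0)-u\|=\eta n^{1/2}.
\end{equation}
By \eqref{eq:lln} and Lemma~\ref{lem:pert}, for all $l$ and $m$,
\begin{equation}\label{eq:forms}
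v_l^\T Wv_m=I(l=m)\tr(WR_l)+\eta n,\qquad v_l^\T\tilde Wv_m=I(l=m)\tr(WR_l)+\eta n .
\end{equation}
Let $c>0$ be such that the left side of \eqref{eq:close} is $O_p(r^cn^{1/2})$, and take $B=r^{-c/2}$.

First consider $l\neq b$. By \eqref{eq:close} and \eqref{eq:forms},
\begin{equation}\label{eq:step1}
\psi(x)^\T v_l=I(l=a)\tr(WR_a)+\eta n .
\end{equation}

Next, the vector $\psi(x^0)-u$ is a function of $v_a$ alone, and lies in $2\C$ with probability tending to one. Given $v_a$, its inner product with $v_b$ has mean zero and variance $\{\psi(x^0)-u\}^\T R_b\{\psi(x^0)-u\}$. This variance is $\eta n$ by Lemma~\ref{lem:tail}(ii) and \eqref{eq:close}. Since $u^\T v_b=S_{ab}$, the conditional Chebyshev inequality gives
\begin{equation}\label{eq:step2}
\psi(x^0)^\T v_b=S_{ab}+\eta n^{1/2}.
\end{equation}

Finally, with $x^t=x^0+t(x-x^0)$,
\[
\{\psi(x)-\psi(x^0)\}^\T v_b=(x-x^0)^\T v_b-\int_0^1(x-x^0)^\T\{I_n-\psi'(x^t)\}v_b\,dt .
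\]
The first term on the right is $\sum_l(G_{al}-G^0_{al})v_l^\T\tilde Wv_b$, which equals $\Delta_{ab}\tr(WR_b)+\eta n\|\Delta\|$ by \eqref{eq:forms}. In the integral, $\|x-x^0\|\leq O_p(n^{1/2}\log n)\|\Delta\|$. By \eqref{eq:psi1} and \eqref{eq:close}, $\|\{I_n-\psi'(x^t)\}v_b\|=\eta n^{1/2}$ uniformly in $t$. Therefore
\begin{equation}\label{eq:step3}
\{\psi(x)-\psi(x^0)\}^\T v_b=\Delta_{ab}\tr(WR_b)+\eta n\|\Delta\| .
\end{equation}

We have $G_{bb}=1+\eta$, $|\tr(WR_b)|\leq n\log n$ and $\E(S_{ab}^2)\leq n\log n$. Combining \eqref{eq:step1} to \eqref{eq:step3} thus gives
\[
\Psi_{ab}(\Gamma)=n^{-1}\{S_{ab}+\Delta_{ab}\tr(W_{ab}R_b)+\Delta_{ba}\tr(W_{ab}R_a)\}+\eta(n^{-1/2}+\|\Delta\|).
\]
Together with the same formula for $(b,a)$ and with \eqref{eq:info}, this is
\begin{equation}\label{eq:linear}
\begin{pmatrix}\Psi_{ab}\\ \Psi_{ba}\end{pmatrix}
=n^{-1}\begin{pmatrix}S_{ab}\\S_{ba}\end{pmatrix}
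+\I_{ab}(\epsilon_n)\begin{pmatrix}\Delta_{ab}\\ \Delta_{ba}\end{pmatrix}
+\eta(n^{-1/2}+\|\Delta\|).
\end{equation}

Since $x_1S_{ab}+x_2S_{ba}=v_a^\T T_a(x_1R_b+x_2R_a)T_bv_b$ for real $x_1,x_2$, the vector $n^{-1/2}(S_{ab},S_{ba})^\T$ is centred with covariance matrix $\mathcal V_{ab}(\epsilon_n)$. The vectors for different pairs are uncorrelated. From $T_aR_aT_a\leq T_a$, the monotonicity of $T_a$ in $\epsilon$ and Lemma~\ref{lem:info}, we obtain $\Sigma_{ab}\leq\I_{ab}(\epsilon_n)^{-1}\leq CI_2$ and the last assertion of the proposition.

Let $\Delta^*$ be the value of $\Delta$ for which the first two terms on the right of \eqref{eq:linear} cancel for all pairs. Then $\Delta^*=O_p(n^{-1/2})$, so it is feasible with probability tending to one. All the $\Psi_{ab}$ are $\eta n^{-1/2}$ at $\Delta^*$, and hence also at the minimiser. By \eqref{eq:linear} and Lemma~\ref{lem:info}, the minimising $\Delta$ satisfies $\|\Delta-\Delta^*\|\leq\eta(n^{-1/2}+\|\Delta\|)$, and so $\Delta=\Delta^*+\eta n^{-1/2}$. Dividing each row of $G$ by its diagonal element $1+\eta$ proves \eqref{eq:expansion}.

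A bounded linear combination of the leading terms in \eqref{eq:expansion} is a quadratic form in $(e_1,\ldots,e_p)$ with zero diagonal blocks. Its matrix has norm at most
\[
Cn^{-1/2}\max_{a\neq b}\|R_a^{1/2}T_a\|\,\|R_bT_b\|\,\|R_b\|^{1/2}\leq C(\log n)^{1/2}n^{-\beta/8}\to0 .
\]
Along any subsequence on which $\Sigma$ converges, de Jong's theorem and the Cram\'er--Wold device give convergence to the corresponding normal law. As $\Sigma$ is bounded, $d_w\{Q_n,\mathcal N(0,\Sigma)\}\to0$. \qed

\subsection{Proof of Proposition~\ref{prop:compare}}

(i) We have $(1-C\epsilon_n)R_a^{-1}\leq T_aR_aT_a\leq T_a\leq R_a^{-1}$. So $\mathcal V_{ab}(\epsilon_n)$ and $\I_{ab}(\epsilon_n)$ both lie between $(1-C\epsilon_n)^2\I_{ab}(0)$ and $\I_{ab}(0)$. The claim follows from \eqref{eq:crb} and Lemma~\ref{lem:info}.

(ii) Proposition~\ref{prop:main} applies by Proposition~\ref{prop:suff}(ii). The matrices $H$, $[K_a]$ and $[f_l]$ have bounded norms, because their absolute row sums are bounded. Let $G$ be the joint diagonalisation estimator times $\Omega$, with suitably ordered and signed rows, and let $\mu_{la}=n^{-1}\tr([f_l][K_a])$. \citet{Bachoc2020} show in the proof of their Proposition 7 that, up to terms $o_p(n^{-1/2})$,
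\begin{equation}\label{eq:jd}
\begin{gathered}
G_{aa}=1-\tfrac12(n^{-1}z_a^\T z_a-1),\qquad G_{ab}=n^{-1}z_a^\T F_{ab}z_b\quad(a\neq b),\\
F_{ab}=\frac{\sum_l(\mu_{la}-\mu_{lb})([f_l]-\mu_{la}I_n)}{\sum_l(\mu_{la}-\mu_{lb})^2},
\end{gathered}
\end{equation}
and $F_k$ is the covariance matrix implied by these leading terms. The $F_{ab}$ have bounded norms, and
\[
\tr(F_{ab}[K_a])=0,\qquad\tr(F_{ab}[K_b])=-n,\qquad F_{ab}+F_{ba}=-I_n .
\]

Since $\widehat\Delta$ and the $n^{-1}z_a^\T z_b$ with $a\neq b$ are $O_p(n^{-1/2})$, the diagonal elements of the rescaled $\widehat\Gamma\Omega$ have the same expansion as in \eqref{eq:jd}. They are jointly asymptotically normal with the terms in \eqref{eq:expansion}. Indeed, every bounded linear combination is a centred Gaussian quadratic form whose matrix tends to zero in norm, so we can diagonalise it and apply Lindeberg's theorem. For both estimators, the diagonal terms and the terms for different pairs are mutually uncorrelated. It therefore suffices to compare the $2\times2$ blocks.

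For a unit vector $x$, let $M=H^{1/2}(x_1F_{ab}+x_2F_{ba})H^{1/2}$. The variance of the leading term of $n^{1/2}(x_1G_{ab}+x_2G_{ba})$ is $n^{-1}\tr(MR_aMR_b)$. For $w\in\mathbb{R}^2$ we have $\tr(MM_w)=-nx^\T w$, so the Cauchy--Schwarz inequality gives
\[
(x^\T w)^2\leq n^{-1}\tr(MT_a^{-1}MT_b^{-1})\;w^\T\I_{ab}(\epsilon_n)w .
\]
Taking $w=\I_{ab}(\epsilon_n)^{-1}x$ yields
\[
x^\T\Sigma_{ab}x\leq x^\T\I_{ab}(\epsilon_n)^{-1}x\leq n^{-1}\tr(MR_aMR_b)+C\epsilon_n .
\]
The same bounded linear map, right multiplication by $\Omega^{-1}$, is then applied to both estimators.

(iii) Suppose that $P\Gamma\Omega=G=I_p+O_p(n^{-1/2})$. By \eqref{eq:white}, the matrix with elements $n^{-1}z_l^\T z_m$ equals $G^{-1}PP^\T G^{-\T}$. This matrix is $O_p(1)$, and hence so is the diagonal matrix $PP^\T$. It follows that $n^{-1}z_a^\T z_b=O_p(n^{-1/2})$. However, the variance of $n^{-1/2}z_a^\T z_b$ is $n^{-1}\tr([K_a][K_b])\to\infty$, and its fourth moment is at most nine times the squared variance. By the Paley--Zygmund inequality it is not bounded in probability. \qed

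\subsection{Proof of Proposition~\ref{prop:minimax}}

We begin with the upper bound. The constant $\Xi$ exists by monotonicity and is finite by Lemma~\ref{lem:info}. For small $t$, \eqref{eq:nuclear} shows that all models in $\mathcal M_t$ satisfy Assumption~\ref{as:ident} with constant $\delta/2$. It also shows that their $\rho_a$ change by at most $t$, and their matrices $R_a/\rho_a$ by at most $Ctn$ in the norm $\|\cdot\|_*$. For fixed $\epsilon$, Lemma~\ref{lem:pert} then implies that their matrices $\I_{ab}(\epsilon)$ are within $C(\epsilon)t^{\beta/2}$ of those of the central model.

Apply Proposition~\ref{prop:main} to a sequence of models that nearly attains the supremum, and use $(p-1)\MDI(\widehat\Gamma)^2\leq\|\widehat\Delta\|_F^2$. This gives
\[
\limsup_{n\to\infty}\mathcal E_{n,m,t}(\widehat\Gamma)\leq\limsup_{n\to\infty}\sum_{a<b}\tr\{\I_{ab}(\epsilon)^{-1}\}+C(\epsilon)t^{\beta/2}.
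\]
Let $m\to\infty$, then $t\downarrow0$ and then $\epsilon\downarrow0$.

For the lower bound, fix $t$ and $\epsilon\leq\min(1,t/4)$. For a $p\times p$ matrix $h$ with zero diagonal, consider the Gaussian model with
\[
K_a'=\frac{K_a+\epsilon\rho_aK_0}{1+2\epsilon\rho_a},\qquad\Omega_h=\Omega(I_p+n^{-1/2}h)^{-1}.
\]
It belongs to $\mathcal M_t$ for large $n$, because $K_a'$ is a convex combination of $K_a$ and $K_0/2$. The matrix $R_a'=R(K_a')=T_a^{-1}/(1+2\epsilon\rho_a)$ has an inverse of norm at most $C/\epsilon$. With $v_a$ now the columns of $Y\Omega^{-\T}$, the log-likelihood ratio of $h$ against $0$ is
\[
n\log|\det(I_p+n^{-1/2}h)|-n^{-1/2}\sum_{a\neq b}h_{ab}v_a^\T R_a'^{-1}v_b-\frac1{2n}\sum_{a,b,l}h_{ab}h_{al}v_b^\T R_a'^{-1}v_l .
\]
The first term tends to $-\sum_{a<b}h_{ab}h_{ba}$. Under $h=0$, the third is handled by \eqref{eq:lln}, and the second is asymptotically normal by de Jong's theorem and Lemma~\ref{lem:tail}(i). So the model is locally asymptotically normal along subsequences, with block diagonal information. The block $\mathcal J_{ab}$ for $(h_{ab},h_{ba})$ is \eqref{eq:crb} computed from $K_a'$ and $K_b'$, and it is bounded for fixed $\epsilon$.

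Given an estimator $\Gamma$, let $\widehat h=n^{1/2}(P\Gamma\Omega-I_p)$, where the scaled permutation $P$ minimises $\|\widehat h\|_F$ subject to $\widehat h$ having zero diagonal. Put $\widehat h=0$ if there is no such $P$. Suppose that $n(p-1)\MDI(\Gamma)^2\leq m$ when the mixing matrix is $\Omega_h$. Then $P'\Gamma\Omega_h=I_p+n^{-1/2}w$ for some scaled permutation $P'$, where $w$ has zero diagonal and $\|w\|_F^2=n(p-1)\MDI(\Gamma)^2+o(1)$. Multiplying by $I_p+n^{-1/2}h$ shows that $\widehat h=h+w+o(1)$. The loss is therefore at least $\min(m,\|\widehat h-h\|_F^2)-o(1)$, uniformly in $\Gamma$ and bounded $h$.

The local asymptotic minimax theorem \citep[Theorem 3.11.5]{vdVW1996} states that, along a subsequence on which the information tends to an invertible $\mathcal J$, the maximal risk for this loss over finite sets of $h$ is asymptotically at least $\E\min(m,\|\zeta\|^2)$, where $\zeta\sim\mathcal N(0,\mathcal J^{-1})$. If $\mathcal J$ is singular the bound is $m$, since the models along a null direction are asymptotically indistinguishable. Letting $m\to\infty$, we obtain the lower bound
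\begin{equation}\label{eq:lower}
\limsup_{n\to\infty}\sum_{a<b}\tr(\mathcal J_{ab}^{-1}).
\end{equation}

It remains to compare $\mathcal J_{ab}$ with $\I_{ab}(\epsilon)$. The latter is the Gram matrix of $(R_b,R_a)$ for the inner product $(M,M')\mapsto n^{-1}\tr(T_aMT_bM')$ on symmetric matrices. Let $\mathcal G_{ab}$ be the Gram matrix of $(R_b+\epsilon\rho_bI_n,R_a+\epsilon\rho_aI_n)$. Then $\mathcal J_{ab}=\Lambda'\mathcal G_{ab}\Lambda'$ for a diagonal matrix $\Lambda'=I_2+O(\epsilon)$. With $\kappa=\epsilon^2n^{-1}\tr(T_aT_b)$, the triangle inequality gives
\begin{equation}\label{eq:gram}
(x^\T\mathcal G_{ab}x)^{1/2}\leq\{x^\T\I_{ab}(\epsilon)x\}^{1/2}+(2\kappa)^{1/2}\|x\| .
\end{equation}
Under Assumption~\ref{as:ident}, Lemma~\ref{lem:info} turns this into
\[
\tr(\mathcal J_{ab}^{-1})\geq\{1-C(\epsilon+\kappa^{1/2})\}\tr\{\I_{ab}(\epsilon)^{-1}\}.
\]
By Assumption~\ref{as:nondeg}, letting $\epsilon\downarrow0$ in \eqref{eq:lower} gives the lower bound $\Xi$.

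If Assumption~\ref{as:ident} fails, then along a subsequence there are a pair $a\neq b$ and unit vectors $x$ with $\|M_x\|_*=o(n)$. For fixed $\epsilon$,
\[
x^\T\I_{ab}(\epsilon)x\leq n^{-1}\|M_x\|_*\|T_aM_xT_b\|\leq C\|M_x\|_*/(\epsilon n)\to0 .
\]
By \eqref{eq:gram}, the bound \eqref{eq:lower} is then at least $c/\limsup_n\kappa$, which tends to infinity as $\epsilon\downarrow0$. \qed

\subsection{Proof of Proposition~\ref{prop:counter}}

Let $n=2m$ and $s_i=3^iu$, where $u>0$ is chosen below. For a permutation $\pi$ of $\{1,\ldots,m\}$, define
\[
q_\pi(x)=\prod_{i=1}^m\bigl[1+\cos\{(3^{m+\pi(i)}-3^i)x\}\bigr],\qquad
\varphi(x)=\frac{\sin^2(x/2)}{c_0x^2},
\]
where $c_0$ makes $\varphi$ a probability density. Its cosine transform is $(1-|s|)_+$. Balanced ternary expansions are unique. Hence $q_\pi\geq0$ has mean one over a period, and its Fourier coefficient at $3^j-3^i$, for $i<j$, is $1/2$ if $i\leq m$ and $j=m+\pi(i)$, and zero otherwise.

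Let $K_1$ have no nugget and the spectral density $g_1(\omega)=u\varphi(u\omega)q_\pi(u\omega)$, and let $K_2=f_0$. With $P_\pi$ the permutation matrix of $\pi$,
\[
[K_1]=I_n+\tfrac12J_\pi,\qquad J_\pi=\begin{pmatrix}0&P_\pi\\P_\pi^\T&0\end{pmatrix},\qquad[K_2]=I_n .
\]
Thus $\tau_{12}=4/3$ and $\tau_{21}=1$. The family consists of these models for all $\pi$, with $\Omega$ either the identity or the rotation through $45$ degrees.

Take $\alpha=1/2$. If $u=1$, the first inequality in \eqref{eq:spec} holds with an absolute constant, because $\varphi(x)\leq C/(1+x^2)$ and $q_\pi$ is periodic with mean one. If instead $u$ is so small that $u\int|(\varphi q_\pi)'|\leq1$ for all $\pi$, then the second inequality holds with $A=2$.

To check Assumption~\ref{as:ident}, note that $x_1[K_2]+x_2[K_1]$ has an eigenvalue of modulus at least $(|x_1|+|x_2|)/4$ and multiplicity at least $n/2$. At most $n/10$ eigenvalues of $H$ exceed $20$. By the minimax characterisation of eigenvalues, $x_1R_2+x_2R_1$ has at least $2n/5$ eigenvalues of modulus at least $(|x_1|+|x_2|)/80$. Assumption~\ref{as:nondeg} holds as in Proposition~\ref{prop:suff}(iii), since $\nu_2=1$.

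For either $\Omega$, average the law of the data over a uniformly distributed $\pi$. Compare it with the law under which all $2n$ observations are independent and standard normal, which is invariant under rotations. With $\pi'$ an independent copy of $\pi$, the second moment of the likelihood ratio is
\[
\E\det(I_n-\tfrac14J_\pi J_{\pi'})^{-1/2}=\E\det(I_m-\tfrac14P_\pi)^{-1}=\prod_{j=1}^m(1-4^{-j})^{-1}\leq\tfrac32 .
\]
The second equality is Molien's formula for the generating function of the symmetric polynomials in $m$ variables. Each averaged law is therefore within $8^{-1/2}$ of the reference law in total variation, and the two are within $2^{-1/2}$ of each other.

For a small absolute constant $c$, no matrix $\Gamma$ has $\MDI(\Gamma)<c$ for both mixing matrices. So the two averaged probabilities of $\{\MDI(\Gamma)\geq c\}$ sum to at least $1-2^{-1/2}>2/7$. \qed

\end{document}
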